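# Magnetic chains and a short proof of the Kryński–Makhmali characterization of chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kryński and Makhmali characterized, by three conditions, the three-dimensional path geometries formed by the chains of a CR or para-CR structure. Their proof rests on a computer-assisted Cartan reduction. We give a short proof by hand that treats both cases at once. The first two conditions hold exactly when the paths are chains deflected by a magnetic field. The third holds exactly when the field vanishes.

## 1. Introduction

As in [KM], everything is smooth and local. A path geometry on a 3-manifold $N$ is an open set $Q\subset\mathbb PTN$ of directions, with one path in each direction. Its fundamental invariants are a binary quartic $\mathbf C$ and a binary quadric $\mathbf T$.

**Theorem A** (Kryński–Makhmali [KM, Theorem 1.1]). *A path geometry on $N$ arises from the chains of a CR or para-CR structure if and only if:*

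1. *$\mathbf C$ has two distinct roots of multiplicity two;*
2. *the canonical 2-form $\rho$ on $Q$, obtained by normalizing $\mathbf C$, is closed;*
3. *the entries of $\mathbf T$, in the frames obtained by normalizing $\mathbf C$, do not depend on the fibres of $Q\to N$.*

*The structure is para-CR if the roots are real, and CR otherwise.*

The invariants are defined in §2. The precise form of (3) used in [KM] is recalled in §7.

**Previous work.** To my knowledge, the only proof is that of [KM]. It reduces the 15-dimensional Cartan bundle of the path geometry to an 8-dimensional one. It then finds the differential consequences of $d\rho=0$ by a computation that is not displayed; the calculations were done in Maple. Finally it assembles a para-CR Cartan connection from derivatives of $\mathbf T$ of order up to four. The CR case needs a second, parallel computation.

The curvature of the path geometry of chains was computed earlier by Čap and Žádník [ČŽ]. Chains are known to be extremals of a Kropina Lagrangian, that is, a quadratic form divided by a linear form [CMMM, MFMŽ].

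**What is new.** Chains are the characteristic curves of a closed 2-form $\rho_0$ on the space of directions transverse to the contact distribution. Given a closed 2-form $B$ on $N$, call the characteristic curves of $\rho_0+B$ the *magnetic chains with field $B$*. We prove the following, which contains Theorem A.

**Theorem B.**

(a) *A path geometry satisfies (1) and (2) if and only if its paths are magnetic chains of a para-CR structure (real roots) or a CR structure (non-real roots).*

(b) *Magnetic chains satisfy (3) if and only if $B=0$.*

It is shown in [KM] that (1) and (2) induce a (para-)CR structure on $N$, but the paths are not identified there. Identifying them is what shortens the proof. Part (a) becomes a question about a surface in a single tangent space $T_xN$, which turns out to be a plane. Part (b) then follows by differentiating an entry of $\mathbf T$ twice. No Cartan connection has to be constructed.

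We quote only the classical facts needed to state the theorem: the invariants of a pair of second-order ODEs, and Cartan's connection, which defines chains. No result of [KM], [ČŽ], [CMMM] or [MFMŽ] is used. The Cartan bundle of the path geometry appears only in §7, to translate condition (3).

**Borrowed ideas.** The use of Kropina Lagrangians comes from [CMMM, MFMŽ]. In §4 we use Douglas's normalized spray [Do] and Blaschke's frame of an affine surface [Bl]. Step 4 there is the classical argument that an affine sphere with constant nonzero Pick invariant is flat. Makhmali and Sagerschnig [MS] study variational path geometries, including chains, through a cubic form and a scalar analogous to our $\sigma_i$ and $h$. Magnetic fields are related to the perturbations of Fefferman metrics by 1-forms studied in [TC].

## 2. The invariants

Indices $i,j,k$ run over $1,2$, and $a,b$ over $0,1,2$. Pull-backs of forms from $N$ are not indicated.

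Choose coordinates $(t,z^1,z^2)$ in which the paths solve $\ddot z=F(t,z,\dot z)$. Put $p=\dot z$, and take $Q$ to be a box in the coordinates $(t,z,p)$. Set
$$X=\partial_t+p^i\partial_{z^i}+F^i\partial_{p^i},\qquad \alpha=dz-p\,dt,\qquad \beta=dp-F\,dt-\tfrac12F_p\alpha,\qquad \kappa=\operatorname{tr}F_p .$$
With a prime denoting the Lie derivative along $X$,
$$\alpha'=\beta+\tfrac12F_p\alpha,\qquad \beta'\equiv\tfrac12F_p\beta \pmod{\alpha^1,\alpha^2}.\tag{2.1}$$

The following descriptions of $\mathbf C$ and $\mathbf T$, up to constant factors, are standard [Fe, Gr].

**The quartic.** For $w\in\mathbb R^2$ write $\partial_w=w^i\partial_{p^i}$. The curvature is the trace-free symmetric trilinear map
$$C(w,w,w)=\partial_w^3F-\tfrac34(\partial_w^2\kappa)\,w.\tag{2.2}$$
It determines, and is determined by, the quartic
$$\mathbf C(w)=\det(w,C(w,w,w))=\det(w,\partial_w^3F).$$
A change of coordinates, or of section of the Cartan bundle, acts by
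$$\tilde\alpha=A\alpha,\qquad \tilde\beta=\lambda A(\beta+\mu\alpha),\qquad \tilde C(Aw,Aw,Aw)=\lambda^{-1}A\,C(w,w,w),$$
where $A$ is a matrix and $\lambda,\mu$ are scalars.

**The 2-form.** Condition (1) says that $\mathbf C=\pm q^2$ for a nondegenerate real quadratic form $q$. Put $g=\frac13|\det q|^{1/2}q$, and define $J$ by $\det(v,Jw)=\pm|\det q|^{-1/2}q(v,w)$. Then $J$ is $g$-skew, $J^2=\pm1$, and
$$C(w,w,w)=3\,g(w,w)\,Jw,\tag{2.3}$$
because both sides are trace-free and have the same quartic. These properties determine $(g,J)$ up to a common sign. Write $J^2=\epsilon^2$, with $\epsilon=1$ for real roots and $\epsilon=\sqrt{-1}$ otherwise.

By the transformation rule,
$$\rho=g_{ij}\,\beta^i\wedge\alpha^j$$
is well defined up to sign. In frames where $\mathbf C$ has normal form, $\rho$ is a constant multiple of $\alpha^1\wedge\beta^2+\alpha^2\wedge\beta^1$ or of $\alpha^1\wedge\beta^1+\alpha^2\wedge\beta^2$. These are the 2-forms of [KM].

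**The quadric.** Write $\alpha''=M\alpha'+K\alpha$, so that $M=F_p$ and $K=F_z$. The entries of $\mathbf T$ are those of the matrix
$$T=\text{trace-free part of }\ K-\tfrac12M'+\tfrac14M^2.\tag{2.4}$$
This is Wilczynski's invariant of a linear system [Wi]. Replacing $\alpha$ by $A\alpha$ and $X$ by $\lambda X$ replaces $T$ by $\lambda^2ATA^{-1}$. So (2.4) may be used with any such basis $\alpha$ and any generator $X$.

## 3. Kropina forms

Consider a coframe $(\theta^0,\theta^1,\theta^2)$ on $N$ in which $\theta^0$ is real, and $\theta^1,\theta^2$ are real if $\epsilon=1$ and complex conjugate if $\epsilon=\sqrt{-1}$. Define a real function $c$ by
$$d\theta^0\equiv c\,\epsilon\,\theta^1\wedge\theta^2\pmod{\theta^0}.$$
If $c=1$, then $\ker\theta^0$ is a contact distribution, and the kernels of $\theta^1,\theta^2$ define a para-CR or CR structure on it. We then call the coframe *adapted* to that structure.

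On the directions $[\xi]$ with $\theta^0(\xi)\ne0$, use the fibre coordinates $u^i=\theta^i(\xi)/\theta^0(\xi)$, and put
$$\Theta=u^2\theta^1+u^1\theta^2-u^1u^2\theta^0 .$$
This is the Poincaré–Cartan form of the Lagrangian $\theta^1\theta^2/\theta^0$. A *Kropina form* is a 2-form $\Omega=d\Theta+B$, where $B$ is a closed real 2-form on $N$. Explicitly,
$$\Omega=du^2\wedge(\theta^1-u^1\theta^0)+du^1\wedge(\theta^2-u^2\theta^0)+u^2d\theta^1+u^1d\theta^2-u^1u^2d\theta^0+B.\tag{3.1}$$

**Lemma 1.** *The kernel of a Kropina form $\Omega$ defines a path geometry. It satisfies (1) if and only if $c\neq0$. In that case the roots are real exactly when $\epsilon=1$, and $\rho=\pm c\,\Omega$.*

*Proof.* Let $Z_a$ be the frame dual to $\theta^a$, and put $Z=Z_0+u^iZ_i$. By (3.1), the kernel of $\Omega$ is spanned by a vector $Z+U^i\partial_{u^i}$, so it defines a path geometry. Pairing this vector with $Z_2$ and $Z_1$ under $\Omega$ gives
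$$U^1=c\epsilon\,(u^1)^2u^2+\cdots,\qquad U^2=-c\epsilon\,u^1(u^2)^2+\cdots,$$
where the dots are polynomials in $u$ of degree at most two.

Fix $x\in N$, and choose coordinates with $(dt,dz^1,dz^2)=(\theta^0,\theta^1,\theta^2)$ at $x$. If $\epsilon=\sqrt{-1}$, the $z^i$ are complex conjugate. This is harmless, since (2.1)–(2.3) are equivariant under constant linear changes of $z$.

We have $p^i=dz^i(Z)/dt(Z)$. Over $x$ this gives $p=u$ and, by the quotient rule,
$$F^i=U^i+q^i(u)+q^0(u)\,u^i,$$
where the $q^a$ are polynomials of degree at most two. Thus only the cubic part of $U$ contributes to $\det(w,\partial^3_wF)$. That part is divergence-free, so
$$C(w,w,w)=6c\,w^1w^2\,(\epsilon w^1,-\epsilon w^2).\tag{3.2}$$
Hence (1) holds exactly when $c\ne0$, with $g(w,w)=2c\,w^1w^2$ and $J=\operatorname{diag}(\epsilon,-\epsilon)$.

With this choice of sign, $\Omega$ and $\rho/c$ have the same $du$-terms over every $x$. Both annihilate $X$, so $\Omega=\rho/c+r\,\alpha^1\wedge\alpha^2$ for some function $r$. Since $\Omega$ is closed, $\Omega'=0$. By (2.1), the matrix of coefficients of $\beta^i\wedge\alpha^j$ in $(\rho/c)'$ is symmetric. In $(r\,\alpha^1\wedge\alpha^2)'$ it is skew, with entries $\pm r$. Therefore $r=0$. ∎

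## 4. Conditions (1) and (2) force a Kropina form

**Lemma 2.** *If (1) and (2) hold, then $\rho$, with a suitable sign, is a Kropina form.*

*Proof.* If $g$ is definite, take it positive.

**Step 1. A first integral and two closed forms.** Write tangent vectors to $N$ as $\xi=\xi^0(1,p)$ with $\xi^0>0$, and put
$$G(\xi)=(\xi^0)^2\big[(0,F)-\tfrac14\kappa\,(1,p)\big],\qquad f(\xi)=\xi^0\,|\det g|^{-1/4}.$$
The closed form $\rho\wedge\rho$ is a constant multiple of the contraction of $(\det g)X$ with the coordinate volume form. So $(\det g)X$ is divergence-free, that is, $X(\det g)=-\kappa\det g$.

Write $(x^a)=(t,z^1,z^2)$. The vector field $\xi^a\partial_{x^a}+G^a\partial_{\xi^a}$ projects to $\xi^0X$ and sends $\xi^0$ to $-\frac14\kappa(\xi^0)^2$. Hence
$$\xi^a\partial_{x^a}f+G^a\partial_{\xi^a}f=0.\tag{4.1}$$

Now fix $x\in N$ and a vector $y\in T_xN$, and let $\partial_y$ denote the derivative in $\xi$ along $y$. Identify $T_xN/\mathbb R\xi$ with $\mathbb R^2$ by means of $\alpha$, and transfer $J$ and $g_\xi:=g/\xi^0$ to this quotient. Then
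$$\partial_y^3G\equiv3\,g_\xi(y,y)\,Jy\pmod\xi.\tag{4.2}$$
For $\xi^0=1$ and $y=(0,w)$, this is (2.2) combined with (2.3). The general case follows because $\partial^3G$ is homogeneous of degree $-1$ and vanishes when one of its arguments is $\xi$.

On the fibre $Q_x$, consider the 1-forms
$$\gamma=g_\xi(y,d\xi)=g_{ij}\,\alpha^j(y)\,dp^i,\qquad D=\frac1{2\epsilon}\,d(\partial_y^2G).$$
The vector-valued form $D$ is exact. The form $\gamma$ is closed too. To see this, regard $y$ as a constant vector field in the coordinates $(t,z,p)$. Then $\gamma$ is the restriction of $-\iota_y\rho$ to $Q_x$, and $d\iota_y\rho=\mathcal L_y\rho$. The last form vanishes on fibres, because $\rho$ does and the flow of $y$ maps fibres to fibres.

**Step 2. A moving frame.** Identify $Q_x$ with the surface $\Sigma=\{f=1\}\subset T_xN$, and let $e_0=\xi$ be its position vector. Choose tangent fields $e_1,e_2$ to $\Sigma$, real or complex conjugate, with
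$$Je_1\equiv\epsilon e_1,\qquad Je_2\equiv-\epsilon e_2,\qquad g_\xi(e_1,e_2)=1.$$
They are null, because $J$ is skew. Their Gram determinant gives
$$\det(e_0,e_1,e_2)^2=-(\xi^0)^4/\det g=\pm f^4=\pm1 .$$
Since this determinant is constant, we can write
$$de_0=\tau^1e_1+\tau^2e_2,\qquad de_1=\nu_1e_0+\chi e_1+\sigma_1e_2,\qquad de_2=\nu_2e_0+\sigma_2e_1-\chi e_2,$$
where $\tau^1,\tau^2$ form a coframe on $\Sigma$.

Expand $y=y^ae_a$ and $D=D^ae_a$. Each formula below has a *mirror image*, obtained by $1\leftrightarrow2$, $\chi\to-\chi$, $D\to-D$. The identities $d^2e_a=0$ and $dy=0$ give
$$\begin{aligned}
d\tau^1&=-\chi\wedge\tau^1-\sigma_2\wedge\tau^2, & 0&=\nu_1\wedge\tau^1+\nu_2\wedge\tau^2,\\
d\sigma_1&=2\chi\wedge\sigma_1+\nu_1\wedge\tau^2, & d\nu_1&=\chi\wedge\nu_1+\sigma_1\wedge\nu_2,\\
d\chi&=\nu_1\wedge\tau^1+\sigma_1\wedge\sigma_2, & dy^1&=-y^0\tau^1-y^1\chi-y^2\sigma_2 .
\end{aligned}\tag{4.3}$$
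Polarizing (4.2) gives $2\epsilon D\equiv g_\xi(y,y)\,J\,d\xi+2\gamma\,Jy$ modulo $e_0$. Thus
$$\gamma=y^2\tau^1+y^1\tau^2,\qquad D^1=2y^1y^2\tau^1+(y^1)^2\tau^2,\qquad D^2=-2y^1y^2\tau^2-(y^2)^2\tau^1.\tag{4.4}$$

**Step 3. The equations $d\gamma=0$ and $dD=0$.** By (4.3),
$$d\gamma=-2y^1\sigma_1\wedge\tau^1-2y^2\sigma_2\wedge\tau^2.$$
Since $y$ is arbitrary, $\sigma_1=a_1\tau^1$ and $\sigma_2=a_2\tau^2$ for some functions $a_1,a_2$.

The $e_1$-component of $dD=0$ is
$$(dD^1+\chi\wedge D^1)+\sigma_2\wedge D^2+\tau^1\wedge D^0=0.$$
By (4.3) and (4.4), the bracket equals $-2(y^2)^2\sigma_2\wedge\tau^1$, and the next term equals $-(y^2)^2\sigma_2\wedge\tau^1$. So $\tau^1\wedge\big(D^0+3(y^2)^2\sigma_2\big)=0$. Together with its mirror image, this gives
$$D^0=3(y^1)^2\sigma_1-3(y^2)^2\sigma_2.\tag{4.5}$$

The $e_0$-component of $dD=0$ is $dD^0+\nu_1\wedge D^1+\nu_2\wedge D^2=0$. By (4.3),
$$d\big((y^1)^2\sigma_1\big)=(y^1)^2\,\nu_1\wedge\tau^2+2y^1y^2\,\sigma_1\wedge\sigma_2 .$$
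Substituting this and its mirror image, and dividing by 4, we obtain
$$(y^1)^2\,\nu_1\wedge\tau^2+y^1y^2\,(\nu_1\wedge\tau^1+3\sigma_1\wedge\sigma_2)-(y^2)^2\,\nu_2\wedge\tau^1=0.$$
All three coefficients vanish. Using $\nu_1\wedge\tau^1+\nu_2\wedge\tau^2=0$, we get
$$\nu_1=h\tau^2,\qquad \nu_2=h\tau^1,\qquad h=3a_1a_2,\qquad d\chi=-\tfrac23h\,\tau^1\wedge\tau^2.\tag{4.6}$$

**Step 4. $\Sigma$ is planar.** The equation for $d\nu_1$ now reads $dh\wedge\tau^2=0$. Together with its mirror image, it shows that $h$ is constant. The equations for $d\sigma_1$ and $d\sigma_2$ read
$$(da_1-3a_1\chi)\wedge\tau^1=0,\qquad (da_2+3a_2\chi)\wedge\tau^2=0.$$
Suppose $h\ne0$. Then $a_1a_2$ is a nonzero constant, so
$$da_1/a_1-3\chi=-(da_2/a_2+3\chi).$$
This form is a multiple of both $\tau^1$ and $\tau^2$, so it vanishes. Then $d\chi=0$, contradicting (4.6).

Therefore $h=0$ and $\nu_1=\nu_2=0$. The tangent plane of $\Sigma$ is then constant, so $f$ is linear in $\xi$. This holds for every $x$. Hence $f(\xi)=\theta^0(\xi)$ for a 1-form $\theta^0$ on $N$.

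**Step 5. Conclusion.** Equation (4.1) now says that $\theta^0(G)$ is a quadratic polynomial in $\xi$. Hence $D^0=\theta^0(D)=0$, and (4.5) gives $\sigma_1=\sigma_2=0$. Thus $de_1=\chi e_1$ and $de_2=-\chi e_2$, with $d\chi=0$. After rescaling by reciprocal factors, $e_1$ and $e_2$ are constant on $\Sigma$.

Let $(\theta^0,\theta^1,\theta^2)$ be the coframe on $N$ dual to $(e_0,e_1,e_2)$ along a fixed smooth section of $Q\to N$. On each $\Sigma$ we then have $\tau^i=du^i$ and $y^i=(\theta^i-u^i\theta^0)(y)$. Comparing $\gamma$ in (4.4) with (3.1), we see that every vertical vector lies in the kernel of $\rho-d\Theta$. Being closed, $\rho-d\Theta$ is therefore the pull-back of a closed 2-form on $N$. ∎

## 5. Chains, and the proof of Theorem B(a)

We use Cartan's theorem [Ca1, Ca2]; see also [ČS, §§4.2.3–4.2.4]. A para-CR or CR 3-manifold carries a principal bundle $\mathcal P\to N$ with a Cartan connection
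$$\phi=\begin{pmatrix}*&-\epsilon\eta^2&*\\ \omega^1&-\epsilon\varphi&\eta^1\\ \omega^0&\epsilon\omega^2&*\end{pmatrix}$$
having the following properties.

- It takes values in $\mathfrak{sl}(3,\mathbb R)$ or $\mathfrak{su}(2,1)$, and the structure group is the upper triangular subgroup. The forms $\omega^0,\varphi$ are real. The pairs $\omega^i$ and $\eta^i$ are real or complex conjugate, according to $\epsilon$.
- The pull-backs of $(\omega^a)$ by local sections are exactly the adapted coframes.
- The curvature $\Phi=d\phi+\phi\wedge\phi$ is strictly upper triangular, with $\Phi_{23}=R^1\omega^0\wedge\omega^2$ and $\Phi_{12}=-\epsilon R^2\omega^0\wedge\omega^1$.

Let $E_0,E_1,E_2,V_1,V_2$ be the vector fields that $\phi$ sends to the matrices
$$\mathsf e_{31},\quad \mathsf e_{21},\quad \epsilon\,\mathsf e_{32},\quad \mathsf e_{23},\quad -\epsilon\,\mathsf e_{12},$$
where $\mathsf e_{mn}$ are the matrix units. *Chains* are the projections to $N$ of the integral curves of $E_0$.

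Sending a point of $\mathcal P$ to the line $\omega^1=\omega^2=0$ maps $\mathcal P$ onto the space of transverse directions. The forms $\omega^a,\eta^i$ span the horizontal forms of this map. The equation $\Phi_{22}=0$ reads
$$\rho_0:=d\varphi=\eta^2\wedge\omega^1+\eta^1\wedge\omega^2.$$
This form is closed and horizontal, so it descends to the space of transverse directions. It annihilates $E_0$, so its characteristic curves are the chains.

Let $\theta^a=s^*\omega^a$ be an adapted coframe, and put $n(u)=\exp(u^1\mathsf e_{23}-\epsilon u^2\mathsf e_{12})$. The map $(x,u)\mapsto s(x)n(u)$ pulls $\phi$ back to $n^{-1}(s^*\phi)n+n^{-1}dn$. The second row of $n^{-1}$ is $(0,1,-u^1)$, and the second column of $n$ is $(-\epsilon u^2,1,0)^{\mathsf T}$. So along this map
$$\omega^0=\theta^0,\qquad \omega^i=\theta^i-u^i\theta^0,\qquad \varphi=\Theta+s^*\varphi.\tag{5.1}$$
Hence $\rho_0=d\Theta+d(s^*\varphi)$. In other words, *the forms $\rho_0+B$ are exactly the Kropina forms of an adapted coframe.*

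*Proof of Theorem B(a).* Magnetic chains satisfy (1) and (2) by Lemma 1 with $c=1$.

Conversely, assume (1) and (2). By Lemma 2, $\rho$ is a Kropina form, and its kernel is the given path geometry. Lemma 1 gives $\rho=\pm c\rho$, so $c=\pm1$. Interchanging $\theta^1$ and $\theta^2$ preserves $\Theta$ and changes the sign of $c$, so we may assume $c=1$. The coframe is then adapted to a (para-)CR structure of the stated type, and $\rho=\rho_0+B$ for a closed 2-form $B$ on $N$. ∎

## 6. The torsion of magnetic chains

For magnetic chains, condition (3) takes the following form, as we check in §7.

> **(3′)** For an adapted coframe, compute $T$ with the basis $\theta^i-u^i\theta^0$ and the generator $X$ satisfying $\theta^0(X)=1$. Then $T$ does not depend on $u$.

A change of adapted coframe only multiplies these forms and $X$ by functions on $N$. So (3′) does not depend on the coframe.

**Lemma 3.** *Magnetic chains satisfy (3′) if and only if $B=0$.*

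*Proof.* Each point of $\mathcal P$ over $Q$ provides a basis $\omega^1,\omega^2$ and a generator with $\omega^0=1$. Thus $T$ is a function on this part of $\mathcal P$. By (5.1), condition (3′) says that $V_1T=V_2T=0$.

Put
$$m^1=B(E_2,E_0),\qquad m^2=B(E_1,E_0),\qquad b=B(E_2,E_1).$$
The real vector field $Y=E_0+m^iV_i$ lies in the kernel of $\rho_0+B$ on $\mathcal P$. Through each point there is a local section $Q\to\mathcal P$ tangent to $Y$. So we may compute (2.4) on $\mathcal P$, with primes denoting $\mathcal L_Y$.

Modulo the diagonal and upper right entries of $\phi$, the structure equations are
$$d\omega^0\equiv\epsilon\,\omega^1\wedge\omega^2,\quad d\omega^i\equiv\omega^0\wedge\eta^i,\quad d\eta^1\equiv R^1\omega^0\wedge\omega^2,\quad d\eta^2\equiv R^2\omega^0\wedge\omega^1 .$$
The kernel of $\rho_0+B$ is integrable and is annihilated by the $\omega^i$, hence also by $(\omega^i)'$ and $(\omega^i)''$. These forms are therefore determined by their values on $E_1,E_2,V_1,V_2$. We find $(\omega^i)'=\eta^i-m^i\omega^0$ and, on those four vectors,
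$$(\omega^1)''=R^1\omega^2+dm^1,\qquad (\omega^2)''=R^2\omega^1+dm^2 .$$
That is,
$$M=(V_jm^i),\qquad K=\begin{pmatrix}0&R^1\\R^2&0\end{pmatrix}+(E_jm^i).\tag{6.1}$$

Right translation by $n(u)$ changes neither $\Phi_{12},\Phi_{23}$ nor $\omega^0\wedge\omega^i$. Hence $V_jR^i=0$, and (3′) holds when $B=0$.

For the converse, recall that the bracket of two $\phi$-constant vector fields is given by the matrix commutator whenever one of them is vertical over $N$. Put $H=[V_1,E_2]$, the vertical field corresponding to $\epsilon(\mathsf e_{22}-\mathsf e_{33})$. Then
$$[V_i,E_0]=E_i,\qquad [V_1,E_1]=[V_2,E_2]=0,$$
$$[H,E_0]=-\epsilon E_0,\qquad [H,E_1]=\epsilon E_1,\qquad [H,E_2]=-2\epsilon E_2 .$$
Since $B$ is pulled back from $N$, it follows that
$$V_2m^1=V_1m^2=0,\qquad V_1m^1=b,\qquad V_1b=0,\qquad Hm^1=-3\epsilon m^1,\qquad Hb=-\epsilon b .$$
Thus $M$ is diagonal, and (2.4) and (6.1) give $T^1_2=R^1+E_2m^1$. Using $V_1E_2=E_2V_1+H$, we obtain
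$$V_1T^1_2=E_2b-3\epsilon m^1,\qquad V_1V_1T^1_2=-4\epsilon b .$$
So (3′) forces first $b=0$ and then $m^1=0$. With $b=0$, the same computation with the indices interchanged gives $V_2T^2_1=3\epsilon m^2$. Hence $m^2=0$ as well, and $B=0$. ∎

## 7. Condition (3) as formulated in [KM]

It remains to match (3′) with the definition in [KM, §§3.3–3.4]. That definition uses the Cartan bundle $\mathcal G\to Q$ of the path geometry [Fe, Gr]. Its connection has horizontal entries $\alpha^0,\alpha^i,\beta^i$ and further entries $\psi^0_0,\psi^i_j$, which satisfy
$$\begin{aligned}d\alpha^0&\equiv-(2\psi^0_0+\psi^k_k)\wedge\alpha^0&&\pmod{\alpha^1,\alpha^2},\\ d\alpha^i&\equiv-\big(\psi^i_j+(\psi^0_0+\psi^k_k)\delta^i_j\big)\wedge\alpha^j&&\pmod{\alpha^0}.\end{aligned}\tag{7.1}$$
Up to orientation, sections of $\mathcal G$ realize all bases $(\alpha^a)$ of the forms horizontal over $N$ in which $\alpha^1,\alpha^2$ annihilate $X$.

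The subbundle $\mathcal G_D$ of [KM] is defined by three normalizations:

- (i) $\mathbf C$ equals $\pm6(\beta^1\beta^2)^2$ or $\pm3((\beta^1)^2+(\beta^2)^2)^2$.
- (ii) Two specified $\beta$-coefficients of the forms $\psi^i_j$ vanish.
- (iii) Two specified $\alpha$-coefficients of the forms $\psi^i_j$ vanish. This is attained by a gauge change $\psi^i_j\mapsto\psi^i_j+r_j\alpha^i$, which fixes $\alpha^a$ and $\beta^i$.

Condition (3) says that on $\mathcal G_D$ the covariant derivative of $T$ with respect to $(\psi^0_0,\psi^i_j)$ has no $\beta$-terms. It can be tested along any one section of $\mathcal G_D$.

For magnetic chains, take an adapted coframe. Choose a section of $\mathcal G$ with $\alpha^0=\theta^0$, and with $\alpha^1,\alpha^2$ constant linear combinations of the forms $\theta^i-u^i\theta^0$. By (3.2), the constants can be chosen so that (i) holds.

If $v$ is tangent to a fibre of $Q\to N$, then $\iota_vd\alpha^0=0$ and $\iota_vd\alpha^i$ is a multiple of $\alpha^0$. By (7.1), both bracketed expressions there vanish on $v$, which gives $\psi^0_0(v)=\psi^i_j(v)=0$. So (ii) holds. Arranging (iii) changes none of this.

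We have obtained a section of $\mathcal G_D$ along which $T$ is a constant conjugate of the matrix in (3′), and along which covariant differentiation in the fibre directions is ordinary differentiation. Hence (3) is equivalent to (3′). With Lemma 3, this proves Theorem B(b), and therefore Theorem A. ∎
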